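\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\Kir}{\mathrm{Kir}}
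\newcommand{\id}{\mathrm{id}}
\newcommand{\BGL}{B\mathrm{GL}_1}
\newcommand{\bgl}{\mathrm{bgl}_1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\title[Operator algebraic models for all twists of $K$-theory]{Operator algebraic models for all twists\\ of real and complex $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify homotopical and operator algebraic twisted $K$-theory, multiplicatively, over the entire Picard spaces of $\KO$ and $\KU$. For this we show that every separable real or complex $C^*$-algebra is $\KK$-equivalent to one whose automorphism group has the homotopy type predicted by $\KK$-theory. No nuclearity is required, and a compact group may act. We also determine the space of all multiplicative comparisons for the classical twists. It is contractible in the real case and has uncountably many components in the complex case.
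\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
There are two ways to let the $K$-theory of a space $X$ vary from point to point. The first goes back to Donovan and Karoubi~\cite{DK}: one takes a bundle of $C^*$-algebras over $X$ and forms the $K$-theory of its algebra of sections. The second starts from a map of $X$ to the space $\Pic(\KO)$ of invertible $\KO$-modules and forms the sections of the resulting parametrized spectrum~\cite{ABG}. Index theory produces classes of the first kind, while the second kind is better suited to computation. Each theory has products, coming from the tensor product of algebras and of modules, respectively.

Hebestreit and Sagave~\cite{HS} proved that the two constructions give the same commutative parametrized ring spectrum for bundles of graded compact operators. These bundles account for the truncations $\tau_{\leq 2}\BGL\KO$ and $\tau_{\leq 3}\BGL\KU$. Twists of non-zero degree have since been included. Beardsley, Luecke and Morava~\cite{BLM} matched graded Brauer groups with truncated Picard spectra. Aretz and Stehouwer~\cite{AS} used finite dimensional superalgebras to split $\tau_{\leq 2}\Pic(\KO)$ off $\Pic(\KO)$ multiplicatively, and Aretz~\cite{Ar} compared this splitting with the $J$-homomorphism.

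The Picard spaces, however, have infinitely many non-zero homotopy groups. In the complex case, Dadarlat and Pennig~\cite{DP,Pe} realized all of $\BGL\KU$ by bundles with fiber the stabilized Cuntz algebra $\cO_\infty\otimes\cK$, and this comparison is also made multiplicative in~\cite{HS}. We know of no operator algebraic model for the higher twists of real $K$-theory. So two problems remain:
\begin{enumerate}[(1)]
\item to realize every twist by a bundle of $C^*$-algebras, compatibly with products;
\item to decide whether the comparison of~\cite{HS} is the only one.
\end{enumerate}

We solve both. Let $P_n$ be the stable real Kirchberg algebra that is $\KK$-equivalent to $C_0(\bR^n)$. It depends only on $n$ modulo $8$, and $P_0$ is the stabilized real Cuntz algebra $\cO_\infty^\bR\otimes\cK$.

\begin{mthm}
The functor $K$ induces an equivalence of $E_\infty$ spaces
\[ \coprod_{n\in\bZ/8}B\!\Aut(P_n)\xrightarrow{\ \simeq\ }\Pic(\KO), \]
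where the source is multiplied by the tensor product of algebras. It is covered by an equivalence of commutative parametrized ring spectra between $\coprod_n K(P_n)\sslash\Aut(P_n)$ and the universal invertible $\KO$-module. In particular,
\[ B\!\Aut(\cO_\infty^\bR\otimes\cK)\simeq\BGL\KO. \]
The same holds over $\bC$, with $\bZ/2$ and $\KU$ in place of $\bZ/8$ and $\KO$.
\end{mthm}

Theorem~\ref{thm:precise} is more general. It drops invertibility and realizes every parametrized $\KO$- or $\KU$-module with countable homotopy groups.

\subsection{Automorphism groups}
Our main technical result does not need nuclearity. Call a $C^*$-algebra \emph{saturated} if it absorbs $\cO_\infty^{\otimes\infty}$ and the compact operators, and all completely positive self-maps of its complexification are approximately inner. The precise equivariant formulation is Definition~\ref{def:saturated}.

\begin{theorem}\label{thm:aut}
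Let $G$ be a second countable compact group, and consider separable $G$-$C^*$-algebras over $\bR$ or $\bC$.
\begin{enumerate}[(i)]
\item Every algebra $A$ admits a $\KK^G$-equivalence $A\to B$ to a saturated algebra. If $A$ is nuclear, then $B$ can be taken nuclear.
\item If $B$ is saturated and $X$ is a finite complex with trivial action, then
\[ [X,\Aut^G(B)]\longrightarrow\KK^G(B,C(X,B)) \]
is injective. Its image consists of the classes that are invertible at every point of $X$.
\end{enumerate}
\end{theorem}

For trivial $G$, it follows that every local system of objects of the $\infty$-category $\KK$ comes from a bundle of $C^*$-algebras (Corollary~\ref{cor:local-systems}).

For complex Kirchberg algebras, statement (ii) is due to Dadarlat~\cite{Da}. Kamikawa~\cite{Kam} extended it to isometrically shift-absorbing actions of compact groups, building on~\cite{GS}. The complex half of the Main Theorem could also be derived from Dadarlat's result. What is new in Theorem~\ref{thm:aut} is that it covers real algebras and arbitrary $\KK$-classes.

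The proof classifies homomorphisms in the manner of Kirchberg and Phillips~\cite{Ki,Ph}. The real nuclear case of that classification is due to Boersema, Ruiz and Stacey~\cite{BRS}, and replacing nuclearity by domination of completely positive maps is an idea of Kirchberg; see also~\cite{Ga}. We give a direct argument that covers all cases at once. It uses a version of the localization algebra of Dadarlat, Willett and Wu~\cite{DWW}. For (i) we iterate a variant of Kumjian's construction~\cite{Ku}, which was adapted to real algebras in~\cite{Bo}.

\subsection{Uniqueness of the classical comparison}
The equivalence of~\cite{HS} relates the $K$-theory of the universal bundle of graded compact operators to the pullback of the universal $\KO$- or $\KU$-line along the tautological twists. It is constructed there from specific models. The answer to (2) depends on the field.

\begin{theorem}\label{thm:unique}
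Consider the space of all equivalences between these two commutative parametrized $\KO$- or $\KU$-algebras.
\begin{enumerate}[(i)]
\item In the real case it is contractible.
\item In the complex case its components form a torsor under $\widehat\bZ/\bZ$. Its higher homotopy groups are $\widehat\bZ/\bZ$ in even degrees and zero in odd degrees.
\end{enumerate}
Moreover, each of the maps $\BGL\KO\to\tau_{\leq2}\BGL\KO$ and $\BGL\KU\to\tau_{\leq3}\BGL\KU$ has exactly two homotopy classes of $E_\infty$ sections.
\end{theorem}

The closest earlier result is that of Antieau, Gepner and G\'omez~\cite{AGG}, who classified maps of spaces $K(\bZ/2,2)\to\BGL\KO$ and $K(\bZ,3)\to\BGL\KU$.

\subsection{Organization}
Section~\ref{sec:saturated} constructs saturated algebras, and Section~\ref{sec:class} classifies the homomorphisms we need. Section~\ref{sec:aut} completes the proof of Theorem~\ref{thm:aut}. We prove the Main Theorem in Section~\ref{sec:models} and Theorem~\ref{thm:unique} in Section~\ref{sec:unique}. Twists over spaces with non-trivial group action are not treated.

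\subsection{Notations and conventions}
The base field $\bK$ is $\bR$ or $\bC$. An \emph{algebra} is a separable $C^*$-algebra over $\bK$, and $A_\bC$ is its complexification, with $A_\bC=A$ if $\bK=\bC$. Nuclearity and complete positivity (cp) are tested after complexification. Spaces of homomorphisms carry the point-norm topology.

In Sections~\ref{sec:saturated}--\ref{sec:aut} a second countable compact group $G$ acts on all algebras and Hilbert modules, and we drop it from the notation $\KK$ and $\Aut$. All maps are equivariant. All operators, multipliers, coefficients and approximate units that we choose are invariant; invariant quasicentral approximate units exist by averaging. Only the test elements on which maps are evaluated need not be invariant. From Section~\ref{sec:models} on, $G$ is trivial.

We write $\cK$ and $\cK_G$ for the compact operators on $\ell^2$ and on $L^2(G)\otimes\ell^2$. The Cuntz algebra $\cO=\cO_\infty$ over $\bK$ has generating isometries $s_1,s_2,\dots$ and trivial action, and $\cD=\cO^{\otimes\infty}$. A \emph{correspondence} $(E,\pi)$ from $A$ to $C$ is a countably generated Hilbert $C$-module $E$ with a homomorphism $\pi\colon A\to\cL(E)$.

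\section{Saturated algebras}\label{sec:saturated}

\subsection{Review of $\KK$-theory}
Kasparov's theory~\cite{Ka2} is set up over both fields. We use the following facts about it.
\begin{enumerate}[(K1)]
\item Every class in $\KK(A,C)$ is represented by a pair of homomorphisms $\psi_\pm\colon A\to\cL(E)$ with compact difference. If both take values in an algebra $D$ containing $\cK(E)$ as an ideal, the pair has class $[\psi_+]-[\psi_-]$ in $\KK(A,D)$.
\item Two Kasparov modules with the same class become operator homotopic, up to unitary equivalence, after adding degenerate modules~\cite[\S6]{Ka2}, \cite{Sk}.
\item Every countably generated Hilbert $C$-module is a summand of $L^2(G)\otimes\ell^2\otimes C$~\cite{Ka1}.
\end{enumerate}
We need the next two facts only over $\bC$.
\begin{enumerate}[(K1)]\setcounter{enumi}{3}
\item Let $E$ be a full correspondence from $B$ to itself with injective non-degenerate left action. Its Toeplitz algebra $\mathcal T(E)$ is generated by $B$ and the creation operators $T_\xi$ on the Fock module, which satisfy $T_\xi^*bT_\xi=\langle\xi,b\xi\rangle$. The inclusion $B\to\mathcal T(E)$ is non-degenerate, has a conditional expectation, and is a $\KK$-equivalence~\cite[Theorem~4.4, Remark~4.10]{Pi}. If $B$ is nuclear, so is $\mathcal T(E)$~\cite[Theorem~7.2]{Kat}.
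\item Let $B_0\subset B_1\subset\cdots$ be $\KK$-equivalences admitting conditional expectations. Then $B_0\to\varinjlim B_k$ is a $\KK$-equivalence~\cite[\S2.4]{MN}.
\end{enumerate}
They carry over to the real case by a well-known descent argument.

\begin{lemma}\label{lem:descent}
A homomorphism of real algebras is a $\KK$-equivalence if its complexification is.
\end{lemma}
\begin{proof}
Let $Z$ be the mapping cone, so that $Z\otimes\bC$ is $\KK$-contractible. Tensoring $Z$ with the Wood triangle $\Sigma\bR\xrightarrow{\eta}\bR\to\bC$ shows that $\eta$ acts invertibly on $Z$. Since $\eta^3\in\pi_3\KO=0$, the algebra $Z$ is $\KK$-contractible.
\end{proof}

As $\cO=\mathcal T(\ell^2)$, the units $\bK\to\cO$ and $\bK\to\cD$ are therefore $\KK$-equivalences.

\begin{definition}\label{def:saturated}
\begin{enumerate}[(i)]
\item An algebra $C$ is \emph{ample} if $C\cong C\otimes\cD\otimes\cK_G$.
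\item A homomorphism $\phi\colon A\to C$ \emph{dominates} a cp map $\rho\colon A\to C$ if $\rho$ lies in the point-norm closure of the maps $\sum_{i=1}^nc_i^*\phi(-)c_i$ with invariant $c_i\in C$. It is \emph{absorbing} if it dominates all cp maps $A\to C$.
\item A non-zero algebra $B$ is \emph{saturated} if it is ample and the identity of the complex algebra $B_\bC$ is absorbing.
\end{enumerate}
\end{definition}

Domination is transitive. A real homomorphism $\phi$ is absorbing if its complexification is, because the real part of $(c+id)^*\phi(a)(c+id)$ is $c^*\phi(a)c+d^*\phi(a)d$. Our source of examples is the following result of Kirchberg; see~\cite[\S3]{Ga}.
\begin{enumerate}
\item[(D)] Over $\bC$ and for trivial $G$, a homomorphism that sends every non-zero element to a full element dominates every nuclear cp map.
\end{enumerate}

Let $C$ be ample. Then $C\cong C\otimes\cK\cong C\otimes\cO$, and by (K3) every countably generated Hilbert $C$-module is a summand of $C$. An isomorphism of modules $C\oplus C\cong C$ lets us form direct sums of homomorphisms into $C$. The $k$th tensor factor of $\cD$ provides isometries $s_1^{(k)},s_2^{(k)},\dots$ in the multiplier algebra $M(C)$. They have orthogonal ranges, and $[s_i^{(k)},c]\to0$ as $k\to\infty$ for every $c\in C$.

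\begin{lemma}\label{lem:tensor}
Let $\bK=\bC$ and $B\cong B\otimes\cK$. If $\id_B$ is absorbing, then so is $\id_{B\otimes\cD}$.
\end{lemma}
\begin{proof}
Since $\cD$ is nuclear, its identity is a limit of composites $\beta\alpha$ of unital cp maps $\alpha\colon\cD\to M_n$ and $\beta\colon M_n\to\cD$. So every cp self-map of $B\otimes\cD$ is a limit of maps $(\id\otimes\beta)\rho'(\id\otimes\alpha)$, where $\rho'$ is a cp self-map of $M_n(B)\cong B$. By hypothesis it suffices to treat $\rho'=c^*(-)c$ with $c\in M_n(B)$.

Taking a square root of the positive matrix $(\beta(e_{ij}))$ gives columns $w_k\in M_{n,1}(\cD)$ with $\beta(x)=\sum_kw_k^*(x\otimes1)w_k$. Since $\cD$ is simple, (D) applies to the corner embedding $\cD\to M_n(\cD)$. It shows that $y\mapsto\alpha(y)\otimes1$ is a limit of maps $\sum_jd_j^*(-)d_j$ with rows $d_j\in M_{1,n}(\cD)$. Testing on $y=1$, we may assume that these maps are uniformly bounded, so they still converge after tensoring with $B$. Hence $(\id\otimes\beta)\rho'(\id\otimes\alpha)$ is a limit of the maps $\sum_{j,k}(d_jcw_k)^*(-)(d_jcw_k)$.
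\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}(i)]
We may assume $A\neq0$, replacing it by $C_0(0,1]$ otherwise. Put $B_0=A\otimes\cK_G$.

Given $B_k$, choose a point-norm dense sequence $(\rho_j)$ of contractive cp self-maps of $(B_k)_\bC$. Let $E_j=(B_k)_\bC\otimes_{\rho_j}(B_k)_\bC$ be the Stinespring correspondence of $\rho_j$. If $e$ belongs to an approximate unit, then $\xi=e\otimes e\in E_j$ is invariant, has norm at most $1$, and satisfies
\[ \langle\xi,b\xi\rangle=e\rho_j(ebe)e. \]
Form the direct sum of $(B_k)_\bC$ and all $E_j$. In the real case add the conjugates $\overline{E}_j$ as well, so that the sum is the complexification of a correspondence over $B_k$. Let $B_{k+1}$ be the Toeplitz algebra of the resulting correspondence over $B_k$, and put $B_\infty=\varinjlim B_k$.

By (K4), (K5) and Lemma~\ref{lem:descent}, the map $A\to B_\infty$ is a $\KK$-equivalence, and $B_\infty$ is nuclear if $A$ is. Since $B_0\subset B_\infty$ is non-degenerate, $\cK_G$ acts non-degenerately on $B_\infty$ by multipliers. Hence $B_\infty\cong B_\infty\otimes\cK_G$.

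Let $\epsilon_k\colon B_\infty\to B_k$ be the conditional expectations, which converge to the identity. Let $\rho$ be a contractive cp self-map of $(B_\infty)_\bC$. By construction, the restriction of $\epsilon_k\rho$ to $(B_k)_\bC$ is a limit of maps $T_\xi^*(-)T_\xi$ with $\|T_\xi\|\leq1$. For $b$ in a given finite set, first choosing $k$ and then $\xi$ makes both errors in
\[ T_\xi^*bT_\xi\approx T_\xi^*\epsilon_k(b)T_\xi\approx\rho(b) \]
as small as we like. So the identity of $(B_\infty)_\bC$ is absorbing, and $B=B_\infty\otimes\cD$ is saturated by Lemma~\ref{lem:tensor}.
\end{proof}

\subsection{Kirchberg algebras}\label{sec:kirchberg}
Let $G$ be trivial. If $B$ is saturated, then $B_\bC$ is simple. Indeed, for every state $\omega$ and every $c\geq0$ the identity dominates $\omega(-)c$, so $c$ lies in each ideal on which $\omega$ is non-zero. Conversely, (D) shows that a non-zero ample nuclear algebra with simple complexification is saturated.

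We call the nuclear saturated algebras \emph{stable Kirchberg algebras}. By the description just given, they are closed under tensor products. This agrees with the usual terminology: by~\cite{Ph,BRS}, a stable algebra whose complexification is nuclear, simple and purely infinite is isomorphic to its tensor product with $\cD$. We use this only to identify $P_0=\cD\otimes\cK$ with $\cO\otimes\cK$.

\section{Classification of absorbing homomorphisms}\label{sec:class}
For homomorphisms $\phi,\psi\colon A\to C$ we write $\phi\sim\psi$ if there is a norm continuous path of unitaries $u_t\in M(C)$, $t\in[0,\infty)$, with $\Ad(u_t)\phi\to\psi$. This implies $[\phi]=[\psi]$ in $\KK(A,C)$. The goal of this section is the following statement.

\begin{theorem}\label{thm:class}
Let $C$ be ample, and suppose that an absorbing homomorphism $A\to C$ exists.
\begin{enumerate}[(i)]
\item Every class in $\KK(A,C)$ contains an absorbing homomorphism.
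\item Absorbing homomorphisms $\phi,\psi$ with $[\phi]=[\psi]$ satisfy $\phi\sim\psi$.
\end{enumerate}
\end{theorem}

Both parts rest on one approximation lemma. Throughout this section $C$ is ample, $(a_m)$ is a dense sequence in $A$, and $\phi_0=\phi\oplus0$ acts on $C\oplus C$.

\begin{lemma}\label{lem:key}
Let $\phi$ be absorbing, let $(E,\pi)$ be a correspondence, and let $w\in\cK(E)$. For every finite $F\subset A$ and $\eps>0$ there is $v\in\cK(E,C\oplus C)$ with
\[ \|v^*v-w^*w\|<\eps,\qquad\|\phi_0(a)v-v\pi(a)\|<\|[\pi(a),w]\|+\eps\quad(a\in F). \]
\end{lemma}
\begin{proof}
Let $F'=\{a,a^*,a^*a\mid a\in F\}$. It suffices to make $v^*v-w^*w$ and $v^*\phi_0(b)v-w^*\pi(b)w$, for $b\in F'$, sufficiently small. Indeed, expanding $y^*y$ for $y=\phi_0(a)v-v\pi(a)$ and for $y=\pi(a)w-w\pi(a)$ then gives nearly the same operator.

Regard $E$ as a summand of $C$, so that $\rho=w^*\pi(-)w$ is a cp map $A\to C$. Choose a positive contraction $e\in A$ with $ebe\approx b$ for $b\in F'$. Next choose $c_1,\dots,c_n$ such that $\sum c_i^*\phi(-)c_i$ is close to $\rho$ on $\{e^2\}\cup eF'e$. Let $c$ be the restriction of $\sum s_i^{(k)}c_i$ to $E$. For large $k$, the map $c^*\phi(-)c$ is close to $\rho$ on the same set. Put
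\[ v=\big(\phi(e)c,\ (1-\pi(e^2))^{1/2}w\big). \]
Then $v^*v\approx\rho(e^2)+w^*(1-\pi(e^2))w=w^*w$, and $v^*\phi_0(b)v\approx\rho(ebe)\approx\rho(b)$ for $b\in F'$.
\end{proof}

\subsection{Existence}
We first derive an absorption theorem, following the proof of Voiculescu's theorem in~\cite{Ka1}.

\begin{proposition}\label{prop:voic}
Let $\phi$ be absorbing, and let $\Theta=1\otimes\phi_0$ act on $H=\ell^2\otimes(C\oplus C)$. For every correspondence $(E,\pi)$ there is a unitary $U\colon E\oplus H\to H$ such that $U(\pi\oplus\Theta)(a)U^*-\Theta(a)$ is compact for all $a\in A$.
\end{proposition}
\begin{proof}
Let $(E^\infty,\pi^\infty)$ be the infinite repeat. A quasicentral approximate unit yields positive $w_n\in\cK(E^\infty)$, $n\geq1$, such that $\sum w_n^2=1$ strictly and $\|[\pi^\infty(a_m),w_n]\|<2^{-n}$ for $m<n$. Apply Lemma~\ref{lem:key} to $w_n$ with $F=\{a_m\mid m<n\}$ and $\eps=2^{-n-1}$ to get $v_n$.

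The series $\sum v_n^*v_n$ converges strictly to $1+k$, where $k$ is compact and $\|k\|\leq1/2$. So $V_0=(v_n)_n\colon E^\infty\to H$ is adjointable, and $V=V_0(1+k)^{-1/2}$ is an isometry that differs from $V_0$ by a compact operator. The operator $\Theta(a_m)V_0-V_0\pi^\infty(a_m)$ is a norm convergent sum of compact operators. Hence $V$ intertwines $\pi^\infty$ and $\Theta$ modulo compact operators, and $VV^*$ commutes with $\Theta$ modulo compact operators.

Use $V$ to write $H=E^\infty\oplus H'$. The shift $E\oplus E^\infty\cong E^\infty$, together with the identity of $H'$, is the required unitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
Let $\phi$ be absorbing. Identifying $C\oplus C$ with $C$, we view $\Theta$ as a homomorphism $A\to C\otimes\cK^+\subset M(C\otimes\cK)$, where $\cK^+$ is the unitization.

Represent $x\in\KK(A,C)$ by a pair $\psi_\pm$ as in (K1), and apply Proposition~\ref{prop:voic} to $\psi_-$. The pair $\psi'_\pm=U(\psi_\pm\oplus\Theta)U^*$ also represents $x$. Both of its members agree with $\Theta$ modulo $C\otimes\cK$, so they take values in $C\otimes\cK^+$. By (K1), the image of $x$ in $\KK(A,C\otimes\cK^+)$ is $[\psi'_+]-[\psi'_-]$.

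Now compose with the unital map $\cK^+\to\cO$ given by $e_{ij}\mapsto s_is_j^*$. Its restriction to $\cK$ is a $\KK$-equivalence, since $[s_1s_1^*]=[1]$. So every class in $\KK(A,C\otimes\cO)$ is a difference $[\alpha]-[\beta]$ of classes of homomorphisms.

The projection $q=1-s_1s_1^*-s_2s_2^*$ has class $-[1]$. Hence every class in $\KK(A,C\otimes\cO\otimes\cO)$ contains a homomorphism, namely one of the form $(\alpha\otimes1)\oplus(\beta\otimes q)$. Since $C\otimes\cO\otimes\cO\cong C$, the same is true for $\KK(A,C)$. Finally, if $\psi$ has class $x-[\phi]$, then $\psi\oplus\phi$ is absorbing and has class $x$.
\end{proof}

\subsection{Uniqueness}
The idea is to represent $\phi$ and $\psi$ by projections in an auxiliary $C^*$-algebra and to compare these in $K_0$.

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
By (K2) there are a graded correspondence $(E,\pi)$ and a norm continuous path $(E,\pi,F_s)$, $s\in[0,1]$, of Kasparov modules whose ends are the sums of $(C,\phi,0)$ and of $(C,\psi,0)$ with degenerate modules. Let $i_0,i_1\colon C\to E$ be the inclusions of these two summands. They land in the even part of $E$ and intertwine $\phi$ and $\psi$, respectively, with $\pi$.

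Consider the $C^*$-algebra of bounded norm continuous paths $(x_t)_{t\geq0}$ of invariant operators in $\cL(E)$ such that $[x_t,\pi(a)]\to0$ for all $a$. Let $\cM$ be its quotient by the ideal of paths with $x_t\pi(a)\to0$ for all $a$. Let $\cJ\subset\cM$ be the image of the ideal of paths of compact operators. If $x_t\pi(a)$ is compact for all $t$ and $a$, then $x\in\cJ$. Indeed, $x$ is also represented by $x_t\pi(e_t)$, where $(e_t)$ is a continuous approximate unit of $A$. In particular, the projections $p_j=i_ji_j^*$ lie in $\cJ$.

\emph{Step 1: $[p_0]=[p_1]$ in $K_0(\cJ)$.} Let $(u_t)$ be a continuous even approximate unit of $\cK(E)$ that is quasicentral for $\pi(A)$. Since $[F_s,\pi(a)]$ is compact, the paths $T_s=((1-u_t)F_s)_t$ define elements of $\cM$. They depend continuously on $s$, and their images in $\cM/\cJ$ are odd self-adjoint unitaries.

For $j=0,1$, the operator $F_j$ commutes with $\pi$ exactly. As a constant path it is an odd self-adjoint element of $\cM$ with $F_j^2=1-p_j$ and $F_j-T_j\in\cJ$. Let $Q$ be the projection onto the even part of $E$, and put
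\[ Z=F_1F_0Q+(1-Q). \]
Then $Z^*Z=1-p_0$ and $ZZ^*=1-p_1$. So the image of $Z$ in $\cM/\cJ$ is a unitary with index $[p_0]-[p_1]$. It is connected to $1$ by the unitaries $T_sT_0Q+(1-Q)$, and hence the index vanishes.

\emph{Step 2: for every $x\in M_n(\cJ)$ there is a row $y\in M_{1,n}(\cJ)$ with $p_0y=y$ and $y^*y=x^*x$.} Represent $x$ by a path of compact operators on $E^n$, and write $\pi$ also for the diagonal action on $E^n$. Choose positive contractions $w_k\in\cK(E^n)$, $k\geq1$, with $[\pi(a),w_k]\to0$ for all $a$ and $\|(1-w_k^2)x_t\|<1/k$ for $t\leq k+1$.

Apply Lemma~\ref{lem:key} to $w_k$ with $F=\{a_1,\dots,a_k\}$ and $\eps=1/k$, and write the result as $(v_k,v_k')$. Then $v_k'\pi(a)\to0$ for all $a$. The bounded sequence $v_k\in\cK(E^n,C)$ therefore satisfies
\[ \phi(a)v_k-v_k\pi(a)\to0,\qquad(v_k^*v_k-w_k^2)\pi(a)\to0. \]
The isometries $r_k=s_1^{(k)}s_2^{(k+1)}$ asymptotically commute with $C$ and satisfy $r_k^*r_{k+1}=0$. Choose continuous real functions $f_k$ on $[0,\infty)$, supported in $[k-1,k+1]$, with $\sum f_k^2=1$. Put
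\[ y_t=i_0\sum_kf_k(t)\,r_kv_kx_t. \]
This path of compact operators asymptotically intertwines the actions of $A$, and $p_0y_t=y_t$. The cross terms in $y_t^*y_t$ vanish, so that $y_t^*y_t=\sum_kf_k(t)^2x_t^*v_k^*v_kx_t$. It follows that $(y_t^*y_t-x_t^*x_t)\pi(a)\to0$, as required.

\emph{Step 3: $p_0$ and $p_1$ are Murray--von Neumann equivalent.} This is Cuntz's argument~\cite{Cu}. Let $V$ be the monoid of equivalence classes of projections in matrices over $\cJ$. By Step~2, $p_0$ is full and every element of $V$ is a summand of $p_0$. The same holds for $p_1$.

Since $\cJ$ contains a full projection, $K_0(\cJ)$ is the Grothendieck group of $V$. So Step~1 gives $r\in V$ with $p_0+r=p_1+r$. Write $p_0=(p_0+r)+r'$ and put $z=r+r'$. Then $p_0=p_0+z=p_1+z$. By symmetry there is $z'$ with $p_1=p_1+z'=p_0+z'$. Thus in $V$
\[ p_0=p_1+z=p_1+z'+z=p_0+z'=p_1. \]

\emph{Step 4.} Lift a partial isometry from $p_0$ to $p_1$ to a path of compact contractions $z_t$, and put $v_t=i_1^*z_ti_0\in C$. Then $v_t\phi(a)-\psi(a)v_t$, $(1-v_t^*v_t)\phi(a)$ and $(1-v_tv_t^*)\psi(a)$ all tend to zero. Hence the unitaries
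\[ U_t=\begin{pmatrix}v_t&-(1-v_tv_t^*)^{1/2}\\(1-v_t^*v_t)^{1/2}&v_t^*\end{pmatrix} \]
satisfy $\Ad(U_t)(\phi\oplus0)\to\psi\oplus0$.

Over either field, the unitary group of an infinite dimensional Hilbert space is connected. So there is a norm continuous path of unitaries $W_t\colon\ell^2\to\ell^2\oplus\ell^2$ that agrees with the first inclusion on the first $n$ basis vectors once $t\geq n$. Since $C\cong C\otimes\cK$, we may view $W_t$ as a unitary $C\to C\oplus C$ with $W_tcW_t^*\to c\oplus0$ for all $c\in C$. The path $W_t^*U_tW_t$ shows that $\phi\sim\psi$.
\end{proof}

\section{Homotopy types of automorphism groups}\label{sec:aut}
To pass from homomorphisms to isomorphisms we use an intertwining argument that keeps track of homotopy classes. It is modeled on that of Phillips~\cite{Ph}.

\begin{lemma}\label{lem:intertwine}
Let $\Phi\colon C\to C'$ and $\Psi\colon C'\to C$ be homomorphisms such that $\Psi\Ad(v)\Phi\sim\id$ and $\Phi\Ad(u)\Psi\sim\id$ for all unitary multipliers $u,v$. Then $\Phi$ is homotopic to an isomorphism that is a limit of maps $\Ad(v)\Phi$.
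\end{lemma}
\begin{proof}
Let $\Phi_1=\Ad(v)\Phi$, let $F\subset C$ and $F'\subset C'$ be finite, and let $\eps>0$. We first construct a map $\Phi_2$ of the same form such that $F'$ lies within $\eps$ of $\Phi_2(C)$, together with a homotopy from $\Phi_1$ to $\Phi_2$ that moves the images of $F$ by less than $\eps$.

Choose a path $\Psi_t=\Ad(u_t)\Psi$ with $\Psi_t\Phi_1\to\id$. After shifting the parameter, $\Psi_t\Phi_1$ is within $\eps/4$ of the identity on $F$ for all $t\geq0$. Likewise, choose $\Phi'_s=\Ad(v_s)\Phi_1$ with $\Phi'_s\Psi_0\to\id$, such that $\Phi'_s\Psi_0$ is within $\eps/4$ of the identity on $F'\cup\Phi_1(F)$ for all $s\geq0$. Put $\Phi_2=\Phi'_0$. The required homotopy first follows $\Phi'_s\Psi_0\Phi_1$ from $s=\infty$ to $s=0$, and then $\Phi_2\Psi_t\Phi_1$ from $t=0$ to $t=\infty$.

Now iterate, starting from $\Phi$ and taking $\eps=2^{-n}$ in the $n$th step. Let the sets $F$ and $F'$ increase with dense unions, and include in $F$ the approximate preimages found in all earlier steps. The concatenated homotopies converge pointwise. They therefore give a homotopy from $\Phi$ to a homomorphism $\Phi_\infty$ with dense image. Since $\Psi\Phi\sim\id$, the map $\Phi$ is isometric, and so is $\Phi_\infty$.
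\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}(ii)]
The algebra $C=C(X,B)$ is ample. For $\phi\colon B\to C$, let $\tilde\phi\colon C\to C$ be the $C(X)$-linear extension. Maps $X\to\Aut(B)$ correspond to those $\phi$ for which $\tilde\phi$ is an automorphism.

The constant map $\iota\colon B\to C$ is absorbing. Indeed, a cp map $\rho\colon B\to C$ is a limit of maps $\sum_if_i\rho_{x_i}$, where $(f_i)$ is a partition of unity, and $\id_B$ dominates each evaluation $\rho_{x_i}$. If $\phi$ and $\psi$ are absorbing, then so is $\tilde\psi\phi$: since $\phi$ dominates $\iota$, the map $\tilde\psi\phi$ dominates $\tilde\psi\iota=\psi$. Composing with an automorphism of $C$ also preserves absorbing maps.

For injectivity, let $\alpha,\beta\colon X\to\Aut(B)$ have the same class. The corresponding maps $B\to C$ are absorbing, so Theorem~\ref{thm:class}(ii) gives unitaries with $\Ad(u_t)\alpha\to\beta$. This is a homotopy of maps $X\to\Aut(B)$ from $\Ad(u_0)\alpha$ to $\beta$.

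It remains to connect $u_0$ to $1$ in the strict topology. Write $C\cong C\otimes\cK(L^2[0,1])$, and let $V_t$ be the isometry of $L^2[0,1]$ that rescales it onto $L^2[0,t]$. The unitaries $V_tu_0V_t^*+1-V_tV_t^*$ form such a path.

For the image, let $x\in\KK(B,C)$ be invertible at every point. By Theorem~\ref{thm:class}(i) it contains an absorbing $\phi$. Over an open cell of $X$, the map $\tilde\phi$ is homotopic to a suspension of the value of $\phi$ at the center. Induction over the cells thus shows that $\tilde\phi$ is a $\KK$-equivalence. So there is an absorbing $\psi\colon B\to C$ with $[\tilde\phi\psi]=[\iota]$.

Theorem~\ref{thm:class}(ii) gives $\tilde\phi\psi\sim\iota$. Inner automorphisms of $C$ are $C(X)$-linear, so $\tilde\phi\tilde\psi\sim\id$, and $[\tilde\psi]$ is inverse to $[\tilde\phi]$. For every unitary multiplier $u$, the maps $\tilde\psi\Ad(u)\phi$ and $\tilde\phi\Ad(u)\psi$ are now absorbing of class $[\iota]$. Applying Theorem~\ref{thm:class}(ii) again, we see that Lemma~\ref{lem:intertwine} applies to $\tilde\phi$ and $\tilde\psi$. It yields a $C(X)$-linear automorphism homotopic to $\tilde\phi$. The corresponding map $X\to\Aut(B)$ has class $x$.
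\end{proof}

The same tools recover the classification of~\cite{Ph,BRS} in the form we need.

\begin{corollary}\label{cor:KP}
Let $G$ be trivial and let $A,B$ be stable Kirchberg algebras. Every class in $\KK(A,B)$ contains a homomorphism, and every invertible class contains an isomorphism.
\end{corollary}
\begin{proof}
By (D), a homomorphism $A\to B$ is absorbing if and only if it is injective. Such a map exists. Over $\bC$, the algebra $A$ embeds in $\cO_2$ by~\cite{KP}, and $\cO_2$ embeds in the purely infinite simple algebra $B$. Over $\bR$, use $A\subset A_\bC\subset B_\bC\subset M_2(B)\cong B$. Now Theorem~\ref{thm:class}(i) gives the first claim. Applied to an invertible class and its inverse, it gives injective homomorphisms that satisfy the hypothesis of Lemma~\ref{lem:intertwine}, by Theorem~\ref{thm:class}(ii).
\end{proof}

\section{Models for all twists of $K$-theory}\label{sec:models}

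\subsection{The $\infty$-category $\KK$}
Let $\KK$ be the $\infty$-categorical localization of the category of algebras at the $\KK$-equivalences. It is stable and symmetric monoidal for the maximal tensor product, its homotopy category is Kasparov's, and semi-split extensions give fiber sequences; see~\cite{LN} and~\cite[\S2.1]{LNS}. The $K$-theory spectrum is $K(A)=\map_{\KK}(\bK,A)$. Thus $R=K(\bK)$ is $\KO$ or $\KU$, and $K$ is a lax symmetric monoidal functor to $\Mod(R)$.

Let $\cH$ be the coherent nerve of the topologically enriched category of algebras. It is the localization of the ordinary category at the homotopy equivalences~\cite[\S3]{Bu}. The proof uses only the path objects $C(\Delta^n,A)$, so it applies over either field; compare~\cite[1.3.4.7]{HA}. The universal property of monoidal localizations~\cite[4.1.7.4]{HA} gives a symmetric monoidal functor $\kk\colon\cH\to\KK$.

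A locally trivial bundle $\cA$ over $X$ with fiber $A$ is classified by a map $X\to B\!\Aut(A)\subset\cH$. Hence it determines a local system $\kk(\cA)\colon X\to\KK$.

\begin{proposition}\label{prop:sections}
For a finite complex $X$ there is a natural equivalence $\kk(\Gamma(X,\cA))\simeq\lim_X\kk(\cA)$, compatible with exterior products.
\end{proposition}
\begin{proof}
Write $\Gamma=\Gamma(X,\cA)$, and let $\mathrm{Fr}\to X$ be the principal $\Aut(A)$-bundle of frames. Evaluating sections in a frame is an equivariant map $\mathrm{Fr}\to\Hom(\Gamma,A)$. On homotopy orbits it lifts the classifying map to the slice $\cH_{\Gamma/}$. This is a cone, and so it gives a map $\kk(\Gamma)\to\lim_X\kk(\cA)$. The map is compatible with pullbacks and tensor products of bundles, because evaluation is strictly so.

It is an equivalence when $X$ is a disk, by homotopy invariance. If $X=X'\cup_{S^{n-1}}D^n$, then $\Gamma$ is the pullback of the section algebras over $X'$ and $D^n$, and the restriction from $D^n$ to $S^{n-1}$ is a semi-split surjection. So both sides send cell attachments to pullbacks, and the claim follows by induction.
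\end{proof}

\begin{corollary}\label{cor:local-systems}
If $B$ is saturated, then $\Aut(B)\to\Aut_{\KK}(B)$ is a weak equivalence. Hence every local system $X\to\KK^\simeq$ on a connected CW complex comes from a bundle of algebras. The fiber can be any saturated algebra in the given $\KK$-class, and it determines the bundle up to isomorphism.
\end{corollary}
\begin{proof}
For trivial bundles, Proposition~\ref{prop:sections} identifies $[X,\Map_{\KK}(B,B)]$ with $\KK(B,C(X,B))$. By Theorem~\ref{thm:aut}(ii), our map is therefore bijective on free homotopy classes of maps from any finite complex. It is a map of grouplike $E_1$ spaces, and for these $\pi_n$ is the kernel of $[S^n,-]\to[*,-]$. So it is a weak equivalence. The rest follows by passing to classifying spaces and using Theorem~\ref{thm:aut}(i).
\end{proof}

\subsection{The multiplicative comparison}
Let $\Kir$ be the topological groupoid of stable Kirchberg algebras and isomorphisms. Its classifying space $B\Kir=\coprod_{[A]}B\!\Aut(A)$ is an $E_\infty$ space under the tensor product. It has no strict unit, as $\bK$ is not a Kirchberg algebra, so we construct our equivalences as non-unital $E_\infty$ maps. They show that $P_0$ is a homotopy unit, and then all structures and maps extend uniquely to unital ones~\cite[\S5.4.4]{HA}.

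Let $\KK_{\mathrm{nuc}}\subset\KK$ be the full subcategory of objects equivalent to nuclear algebras. The \emph{bootstrap class} is the smallest stable subcategory of $\KK$ that contains $\bK$ and is closed under countable coproducts. Let $\Kir_b\subset\Kir$ consist of the algebras in this class.

\begin{theorem}\label{thm:precise}
\begin{enumerate}[(i)]
\item The functor $\kk$ induces an equivalence of $E_\infty$ spaces $B\Kir\to\KK_{\mathrm{nuc}}^\simeq$.
\item The functor $K\colon B\Kir_b\to\Mod(R)$ is symmetric monoidal. It is an equivalence onto the $\infty$-groupoid of $R$-modules with countable homotopy groups.
\end{enumerate}
\end{theorem}
\begin{proof}
The map in (i) is multiplicative because $\kk$ is symmetric monoidal. It is surjective on components by Theorem~\ref{thm:aut}(i) and injective on components by Corollary~\ref{cor:KP}. On each component it is an equivalence by Corollary~\ref{cor:local-systems}.

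For (ii), recall that countable coproducts in $\KK$ are given by $c_0$-sums~\cite[Theorem~2.9]{Ka3}. Both $K$ and the tensor product preserve them. The maps
\[ \map_{\KK}(A,B)\to\map_R(K(A),K(B)),\qquad K(A)\otimes_RK(B)\to K(A\otimes B) \]
are equivalences for $A=\bK$, and hence for all $A$ in the bootstrap class. So $K$ is fully faithful and symmetric monoidal on this class.

Its image contains $R$ and is closed under shifts, cofibers and countable sums. It therefore contains all modules with countably many cells, and these are the modules with countable homotopy groups. It contains no others, since separable algebras have countable $K$-groups.

By (i), it remains to see that the bootstrap class lies in $\KK_{\mathrm{nuc}}$. The latter is closed under countable sums and, by Bott periodicity, under shifts. By Theorem~\ref{thm:aut}(i) and Corollary~\ref{cor:KP}, each of its morphisms is equivalent to a homomorphism of nuclear algebras. The mapping cone of such a homomorphism is nuclear, so $\KK_{\mathrm{nuc}}$ is also closed under fibers.
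\end{proof}

\begin{proof}[Proof of the Main Theorem]
The invertible $R$-modules are the shifts of $R$. There are eight of them for $\KO$ and two for $\KU$~\cite{MS}. Since $K(P_n)\simeq\Sigma^{-n}R$, Theorem~\ref{thm:precise}(ii) restricts to an equivalence of $E_\infty$ spaces $\coprod_nB\!\Aut(P_n)\to\Pic(R)$.

A commutative parametrized $R$-algebra over an $E_\infty$ space $M$ is a lax symmetric monoidal functor $M\to\Mod(R)$; see~\cite{ABG} and, for point-set models, \cite[\S10]{HSS}. In these terms $\coprod_nK(P_n)\sslash\Aut(P_n)$ is the functor $K$, and the universal invertible module is the inclusion $\Pic(R)\subset\Mod(R)$. We have just factored the former, as a symmetric monoidal functor, into an equivalence followed by the latter.
\end{proof}

For $\tau\colon X\to\Pic(R)$, put $R^{-i}(X;\tau)=\pi_i\lim_X\tau$ and $R_i(X;\tau)=\pi_i\colim_X\tau$.

\begin{corollary}
Let $X$ be a finite complex. Every $\tau\colon X\to\Pic(R)$ is the fiberwise $K$-theory of a bundle $\cA_\tau$ with fibers among the $P_n$, which is unique up to isomorphism. We have $\cA_{\tau+\sigma}\cong\cA_\tau\otimes\cA_\sigma$ and
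\[ R^{-i}(X;\tau)\cong K_i(\Gamma(X,\cA_\tau)),\qquad R_i(X;\tau)\cong\KK_i(\Gamma(X,\cA_{-\tau}),\bK). \]
The first isomorphism is compatible with exterior products.
\end{corollary}
\begin{proof}
The claims about bundles follow from the Main Theorem. For the isomorphisms, apply the exact functors $K$ and $\map_{\KK}(-,\bK)$ to the finite limit in Proposition~\ref{prop:sections}. For the second one, use that $\kk(\cA_{-\tau})$ is fiberwise dual to $\kk(\cA_\tau)$.
\end{proof}

\section{Uniqueness of the comparison for the classical twists}\label{sec:unique}
Put $d=2$ for $R=\KO$ and $d=3$ for $R=\KU$. There is a fiber sequence of spectra
\[ \Sigma Y\longrightarrow\bgl R\longrightarrow T,\qquad T=\tau_{\leq d}\bgl R,\quad Y=\tau_{\geq d}\mathrm{gl}_1R. \]
The non-zero homotopy groups of $T$ are $\pi_1T=\bZ/2$ and $\pi_dT$, which is $\bZ/2$ in the real case and $\bZ$ in the complex case. The space $\Omega^\infty Y$ is $B\mathrm{SO}$ or $B\mathrm{SU}$. The theorem of Adams and Priddy~\cite{AP} on the uniqueness of the infinite loop structures of these spaces gives $Y^\wedge_p\simeq(\tau_{\geq d}R)^\wedge_p$ for every prime $p$.

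\begin{proposition}\label{prop:compute}
We have $\pi_{-1}\map(T,Y)\cong\bZ/2$. For $k\geq0$, the group $\pi_k\map(T,Y)$ is $\widehat\bZ/\bZ$ if $R=\KU$ and $k$ is even, and it is zero otherwise.
\end{proposition}
\begin{proof}
Eilenberg--Mac\,Lane spectra have trivial mod $p$ $K$-theory~\cite{AH}, and $R^\wedge_p$ is $K(1)$-local. So $\map(T,R^\wedge_p)$ vanishes, and
\[ \pi_k\map(T,Y^\wedge_p)\cong[\Sigma^{k+1}T,(\tau_{<d}R)^\wedge_p]. \]
The lowest homotopy group of $\Sigma^{k+1}T$ is $\bZ/2$, in degree $k+2$.

In the real case, the highest homotopy group of $\tau_{<d}R$ is $\bZ/2$, in degree $1$. So the right hand side vanishes for $k\geq0$, and it is $\Hom(\bZ/2,\bZ/2\otimes\bZ_p)$ for $k=-1$.

In the complex case, the highest group is $\bZ$, in degree $2$, and the group in degree $1$ is zero. So the right hand side vanishes for $k\geq1$. It is $\Hom(\bZ/2,\bZ_p)=0$ for $k=0$, and $[\Sigma H\bZ/2,\Sigma^2H\bZ_p]=\mathrm{Ext}(\bZ/2,\bZ_p)$ for $k=-1$.

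In both cases, $\pi_k\map(T,\prod_pY^\wedge_p)$ is therefore $\bZ/2$ for $k=-1$ and zero for $k\geq0$.

The fiber $F$ of $Y\to\prod_pY_p^\wedge$ is rational, with $\pi_nF\cong\pi_{n+1}Y\otimes\widehat\bZ/\bZ$. In the real case $T$ is rationally trivial, so $\map(T,F)$ vanishes. In the complex case $T$ is rationally $\Sigma^3H\mathbb Q$, so $\pi_k\map(T,F)\cong\pi_{k+4}Y\otimes\widehat\bZ/\bZ$. This is $\widehat\bZ/\bZ$ for even $k\geq0$ and zero for all other $k$. The long exact sequence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The two parametrized $R$-algebras compared in~\cite{HS} are classified by maps of connective spectra to $\bgl R$, the Donovan--Karoubi map $\kappa$ and the tautological map $\mathrm{taut}$. Each becomes an equivalence after projecting to $T$. Indeed, the generators of the two homotopy groups of the source go to the unit $-1$ and to the class of the real or complex Hopf line bundle. So we may regard $\kappa$ and $\mathrm{taut}$ as points in the space $\mathcal S$ of sections of $\bgl R\to T$.

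As $\mathcal S$ is non-empty, it is equivalent to $\Map(T,\Sigma Y)$. By Proposition~\ref{prop:compute} it has two components, which is the last claim of the theorem.

An equivalence of the two parametrized $R$-algebras consists of an equivalence $f$ of the base $E_\infty$ spaces and an $E_\infty$ homotopy $\kappa\simeq\mathrm{taut}\circ f$. Projecting this homotopy to $T$ identifies $f$ with the identity. So the space of equivalences is the space of paths from $\kappa$ to $\mathrm{taut}$ in $\mathcal S$. It is non-empty by the main theorem of~\cite{HS}, and hence a torsor under $\Omega\mathcal S\simeq\Map(T,Y)$. Proposition~\ref{prop:compute} now gives (i) and (ii).
\end{proof}

\begin{remark}
Since $\mathcal S$ has two components, the existence of the equivalence in~\cite{HS} does not follow from the fact that both maps split the truncation. By the Main Theorem, both sections are realized multiplicatively by bundles of the ungraded algebra $\cO_\infty\otimes\cK$.
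\end{remark}

\end{document}
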